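\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\hat\delta}
\newcommand{\bo}{\bar\omega}

\begin{document}

\title{The Generalized Lehman-Ron Conjecture Holds at All Large Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that two sets in layers of the directed hypercube at distance $r$ can be matched by comparable pairs. Lehman and Ron (JCTA, 2001) showed that the sets are linked by a collection of vertex disjoint paths. Chakrabarty and Seshadhri (ITCS, 2025) found two such collections with no edge in common when $r\ge2$, and conjectured that there are always $r$. We prove this conjecture for every $r$ above an absolute constant, in all dimensions and for sets of all sizes. The number $r$ is optimal. For the finitely many remaining values of $r$ we obtain $\lfloor r/2\rfloor$ collections. The proof uses market-clearing prices to divide the capacity of every vertex and edge among the comparable pairs, after which each pair is routed separately inside its own subcube.
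\end{abstract}

\section{Introduction}

We identify the vertices of the directed $d$-dimensional hypercube with the subsets of $[d]$. An edge goes from $v$ to $v\cup\{i\}$ for each $i\notin v$, and a \emph{layer} consists of all sets of a given size. Two families $S,T$ form a \emph{matched pair at distance $r$} if $S$ lies in one layer, $T$ lies in the layer $r$ steps higher, and some bijection $\phi:S\to T$ satisfies $s\subset\phi(s)$ for all $s$. An \emph{LR solution} is a collection of $|S|$ vertex disjoint directed paths from $S$ to $T$. Its paths need not join $s$ to $\phi(s)$. The name comes from the following result, which answered a question from monotonicity testing.

\begin{theorem}[Lehman and Ron~\cite{LR01}]\label{thm:lr}
Every matched pair at distance $r\ge1$ has an LR solution.
\end{theorem}

Chakrabarty and Seshadhri~\cite{CS25} proved that there are two edge disjoint LR solutions whenever $r\ge2$. We know of no larger published bound for any $r$. They proposed that the right number is $r$.

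\begin{conjecture}[\cite{CS25}]\label{conj:glr}
Every matched pair at distance $r$ has $r$ pairwise edge disjoint LR solutions.
\end{conjecture}

One cannot ask for more: if $S=\{s\}$ and $T=\{t\}$, only $r$ edges lead from $s$ towards $t$. Our main result settles the conjecture for all but finitely many $r$.

\begin{theorem}\label{thm:main}
There is an absolute constant $r_0$ such that every matched pair at distance $r\ge r_0$ has $r$ pairwise edge disjoint LR solutions.
\end{theorem}

The constant $r_0$ depends neither on $d$ nor on $|S|$, but it is very large and we do not compute it. We do not prove the conjecture for $3\le r<r_0$. In that range a shorter form of the argument gives half of it.

\begin{theorem}\label{thm:half}
Every matched pair at distance $r\ge2$ has $\lfloor r/2\rfloor$ pairwise edge disjoint LR solutions.
\end{theorem}

Following~\cite{CS25}, we view the problem as one about flows with both vertex and edge capacities. The proofs in~\cite{LR01,CS25} analyze a minimum cut, whereas we construct a fractional flow. Give each coordinate a random cost, put a price on each comparable pair $(s,t)$, and let every terminal choose its cheapest partner. For suitable prices, $s$ chooses $t$ exactly as often as $t$ chooses $s$, and this common probability is the amount we send from $s$ to $t$. An exchange argument then attaches \emph{disjoint} events to the pairs that can use a given vertex or edge. The probabilities of these events say how much of its capacity each pair may take.

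What remains is to route a single pair within its share, that is, to choose a random ordering of the $r$ coordinates of $t\setminus s$. In \S\ref{sec:half} we do this with a loss of a factor $2$ on the edges. In \S\ref{sec:main} we remove the loss for large $r$, and \S\ref{sec:mono} gives an isoperimetric consequence.

\medskip\noindent
\textbf{Related work and borrowed tools.}
Bastide, Groenland, Jacob and Johnston~\cite{BGJJ24} extended Theorem~\ref{thm:lr} in another direction, to covering arbitrary disjoint chains by disjoint paths. The union of all $S$--$T$ paths is a commutative graph in the sense of Pl\"unnecke~\cite{Plu70} (see also~\cite{Pet11}), whose work on disjoint paths is thus a relative of Theorem~\ref{thm:lr}. We use neither result.

Our prices form an equilibrium of a matching market with random utilities, and we find them by the convex optimization that is standard for such markets~\cite{ChS06,GS22}. The exchange argument is a discrete analogue of the fact that optimal transport paths do not collide~\cite{McC97}. We also use two inequalities from reliability theory~\cite{BS76,BP75}, and the entropy argument behind Shearer's lemma~\cite{CGFS86}, which here plays the role of the box theorem of Bollob\'as and Thomason~\cite{BT95}. We include proofs of all of these in the forms we need.

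\section{Sharing the hypercube: proof of Theorem~\ref{thm:half}}\label{sec:half}

Fix a matched pair $S,T$ at distance $r\ge2$. For a vector $x$ and a set $A$ of indices, write $x(A)=\sum_{j\in A}x_j$ and $x^A=\prod_{j\in A}x_j$. We abbreviate $A\cup\{i\}$ to $A+i$. Exponential random variables always have mean $1$. We first observe that a fractional flow suffices.

\begin{lemma}\label{lem:round}
Let $n$ be a positive integer. Suppose some flow of value $|S|$ from $S$ to $T$ has load at most $1$ on each vertex and at most $1/n$ on each edge. Then there are $n$ pairwise edge disjoint LR solutions.
\end{lemma}

\begin{proof}
By scaling and integrality, there is an integral flow of value $n|S|$ with vertex loads at most $n$ and edge loads at most $1$. Let $N$ be the set of vertices strictly between the two layers. Form a bipartite multigraph with left side $S\cup N$ and right side $N\cup T$. Join $u$ on the left to $v$ on the right for each edge $(u,v)$ that carries flow, and join the two copies of each $v\in N$ by $n-\mathrm{load}(v)$ parallel edges. This multigraph is $n$-regular, so by K\H{o}nig's theorem it splits into $n$ perfect matchings. The hypercube edges of each matching form an LR solution.
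\end{proof}

\subsection{Prices and quotas}

Call $(s,t)\in S\times T$ \emph{useful} if it belongs to some perfect matching of $S$ to $T$ by comparable pairs. Averaging all such matchings gives a doubly stochastic matrix $(\bar w_{st})$ whose support is the set of useful pairs.

\begin{claim}\label{clm:swap}
If $(s,t)$ and $(s',t')$ are useful, $s\subset t'$ and $s'\subset t$, then $(s,t')$ and $(s',t)$ are useful.
\end{claim}

\begin{proof}
Move a little mass of $\bar w$ from the first two pairs to the last two. The result is doubly stochastic and supported on comparable pairs, so it is a convex combination of perfect matchings by such pairs.
\end{proof}

Given \emph{labels} $x\in(0,\infty)^d$ and a real \emph{price} $p_{st}$ for each useful pair, say that $s$ \emph{chooses} $t$ if $t$ is the unique minimizer of $\ln x^{t\setminus s}+p_{st}$. Say that $t$ \emph{chooses} $s$ if $s$ is the unique minimizer of $\ln x^{t\setminus s}-p_{st}$. Both minima range over useful pairs. From now on the labels are independent exponentials $X_1,\dots,X_d$, so ties have probability zero.

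\begin{lemma}\label{lem:price}
There are prices such that $\Pr[s\text{ chooses }t]=\Pr[t\text{ chooses }s]$ for every useful pair.
\end{lemma}

\begin{proof}
The function
\[
\Phi(p)=\sum_s\E\min_t\big(\ln X^{t\setminus s}+p_{st}\big)+\sum_t\E\min_s\big(\ln X^{t\setminus s}-p_{st}\big)
\]
is finite and concave, and $\partial\Phi/\partial p_{st}$ is the difference of the two probabilities. So it is enough to find a maximizer. For a constant $C$ independent of $p$,
\[
\Phi(p)\le C+\sum_s\min_tp_{st}-\sum_t\max_sp_{st}
=C-\sum_{s,t}\bar w_{st}\Big[\big(p_{st}-\min_{t'}p_{st'}\big)+\big(\max_{s'}p_{s't}-p_{st}\big)\Big].
\]
Hence on $\{\Phi\ge\Phi(0)\}$ the prices of useful pairs with a common terminal differ by a bounded amount. Each connected component of the graph of useful pairs has equally many terminals on its two sides, so adding a constant to all its prices leaves $\Phi$ unchanged. We may therefore maximize over a compact set.
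\end{proof}

Fix such prices and let $w_{st}$ be the common probability. The matrix $(w_{st})$ is doubly stochastic. For $B\subseteq t\setminus s$, let $E_{st}(B)$ be the event that $s$ can be made to choose $t$ by altering the labels in $(t\setminus s)\setminus B$. Similarly, let $E'_{st}(A)$ be the event that $t$ can be made to choose $s$ by altering the labels in $(t\setminus s)\setminus A$. Put
\[
a_{st}(B)=\Pr[E_{st}(B)],\qquad b_{st}(A)=\Pr[E'_{st}(A)].
\]
Both terminals choose each other once the labels in $t\setminus s$ are small enough. Thus $a_{st}(\emptyset)=b_{st}(\emptyset)=1$ and $a_{st}(t\setminus s)=b_{st}(t\setminus s)=w_{st}>0$. The next lemma separates the pairs from one another.

\begin{lemma}\label{lem:share}
For any $u\subseteq v\subseteq[d]$,
\[
\sum a_{st}(t\setminus v)\,b_{st}(u\setminus s)\le1,
\]
where the sum is over useful pairs with $s\subseteq u$ and $v\subseteq t$.
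\end{lemma}

\begin{proof}
The event $E_{st}(t\setminus v)$ depends only on labels outside $v$, and $E'_{st}(u\setminus s)$ depends only on labels inside $u$. So each summand is the probability of the intersection of these two events. We show that the intersections are disjoint.

Suppose $x$ lies in the intersections for two different pairs $(s,t)$ and $(s',t')$. By Claim~\ref{clm:swap}, $(s,t')$ and $(s',t)$ are useful. When $s$ or $s'$ compares $t$ with $t'$, the labels in $v$ cancel, so altering them has no effect. Therefore
\[
\ln x^{t\setminus v}+p_{st}\le\ln x^{t'\setminus v}+p_{st'},\qquad
\ln x^{t'\setminus v}+p_{s't'}\le\ln x^{t\setminus v}+p_{s't}.
\]
Adding gives $p_{st}+p_{s't'}\le p_{st'}+p_{s't}$, strictly if $t\ne t'$. The targets see the prices with the opposite sign, so the same argument for them gives the reverse inequality, strictly if $s\ne s'$. This is a contradiction.
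\end{proof}

Now fix one useful pair, drop the subscripts $st$, and let $R=t\setminus s$. Paths from $s$ to $t$ correspond to orderings of $R$.

\begin{definition}\label{def:face}
A \emph{vertex face} is an ordered partition $F=(A,B)$ of $R$, and an \emph{edge face} is an ordered partition $F=(A,\{i\},B)$, written $(A,i,B)$. We always put $k=|A|$ and $m=|B|$. An ordering \emph{passes through} $F$ if it lists the parts of $F$ one after the other. For a random ordering, $\Pr[F]$ is the probability of this; for the uniform ordering it equals $U(F)=k!\,m!/r!$. The \emph{quota} of a face is
\[
Q(A,B)=\frac{a(B)\,b(A)}{w},\qquad Q(A,i,B)=\frac{a(B)\,b(A)}{r\,w}.
\]
\end{definition}

The faces $(\emptyset,R)$ and $(R,\emptyset)$ have quota $1$, so we ignore them when checking quotas.

\begin{lemma}\label{lem:half}
There is a random ordering of $R$ with $\Pr[F]\le Q(F)$ for all vertex faces and $\Pr[F]\le2Q(F)$ for all edge faces.
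\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:half}]
For each useful pair, send $w_{st}$ units along the random path given by Lemma~\ref{lem:half}. Lemma~\ref{lem:share} with $u=v$ bounds each vertex load by $1$. The same lemma with $(u,v)$ an edge bounds each edge load by $2/r$. Apply Lemma~\ref{lem:round}.
\end{proof}

To prove Lemma~\ref{lem:half}, we bound $a$ and $b$ from below by products over coordinates, and then bias the ordering to match these products.

\subsection{A product lower bound for the quotas}\label{sec:product}

The first inequality below is due to Block and Savits~\cite{BS76}. The second is a form of the moment inequality for distributions with increasing failure rate average~\cite{BP75}.

\begin{claim}\label{clm:ifra}
(i) If $X$ is a vector of independent exponentials, $\Omega$ is an increasing Borel set, and $0<\tau\le1$, then $\Pr[X/\tau\in\Omega]\ge\Pr[X\in\Omega]^\tau$.

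(ii) If $\psi>0$ is nondecreasing on $(0,\infty)$ and $\psi(\lambda)/\lambda$ is nonincreasing, then $\big(\frac1{m!}\int_0^\infty e^{-\lambda}\psi^m\,d\lambda\big)^{1/m}$ is nonincreasing in $m=1,2,\dots$.
\end{claim}

\begin{proof}
(i) In one dimension, $\big(\E\,\varphi(X/\tau)^\tau\big)^{1/\tau}\ge\E\,\varphi(X)$ for every bounded nondecreasing $\varphi\ge0$. Indeed, indicators of half-lines give equality, and the left side is homogeneous and superadditive in $\varphi$ by the reverse Minkowski inequality. Apply this to one coordinate at a time, starting from the indicator of $\Omega$.

(ii) Let $\sigma$ be the value at $m$, so that $\int e^{-\lambda}(\psi^m-(\sigma\lambda)^m)=0$. The hypotheses make $\psi$ continuous, so $\psi(\lambda_0)=\sigma\lambda_0$ for some $\lambda_0$. For every $\lambda$, the value $\psi(\lambda)$ lies between $\sigma\lambda$ and $\sigma\lambda_0$. For $n>m$ this gives $\psi^n-(\sigma\lambda)^n\le\frac nm(\sigma\lambda_0)^{n-m}(\psi^m-(\sigma\lambda)^m)$. Integrate against $e^{-\lambda}$.
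\end{proof}

For $x\in(0,\infty)^R$, let $\Psi(x)$ be the probability that $s$ chooses $t$ when the labels in $R$ are set to $x$. This choice survives lowering labels in $R$ and raising labels outside $R$. It also survives multiplying all labels by a constant, since every competing set has exactly $r$ elements. So $\Psi$ is nonincreasing, and Claim~\ref{clm:ifra}(i) gives $\Psi(\tau x)\ge\Psi(x)^\tau$ for $0<\tau\le1$. Consequently the open set
\[
\cK=\{(\lambda,x):\Psi(x)>e^{-\lambda}\}
\]
is preserved by raising $\lambda$, by lowering $x$, and by multiplying $(\lambda,x)$ by any $\tau\in(0,1]$.

For nonempty $B\subseteq R$, project the section $\{x:(\lambda,x)\in\cK\}$ onto the coordinates in $B$, and let $V_B(\lambda)$ be the product exponential measure of the projection. Then $V_B$ is nondecreasing, $V_B(\lambda)/\lambda^{|B|}$ is nonincreasing, and
\begin{equation}\label{eq:layer}
a(B)\ge\E\sup_{x_{R\setminus B}}\Psi(X_B,x_{R\setminus B})=\int_0^\infty e^{-\lambda}V_B(\lambda)\,d\lambda,
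\end{equation}
with equality for $B=R$. Let $(Y_0,(Y_j)_{j\in R})$ be independent exponentials conditioned on lying in $\cK$, an event of probability $w$. Let $d_0$ be the relative entropy of $Y_0$ with respect to the exponential law. For $j\in R$, let $d_j$ be the expected relative entropy, with respect to the same law, of $Y_j$ given $Y_0$ and $(Y_l)_{l\in R,\,l<j}$. The chain rule gives $d_0+\sum_{j\in R}d_j=-\ln w$.

For real $\Lambda\ge1$, define
\[
g_\Lambda(m)=\prod_{n=1}^m\min(1,n/\Lambda),\qquad G(\Lambda)=-\ln g_\Lambda(r).
\]
The function $G$ increases continuously from $0$ to $\infty$, and $G(\Lambda)=\int_1^\Lambda\lfloor x\rfloor\,dx/x$ for $\Lambda\le r$.

\begin{lemma}\label{lem:product}
There are $\Lambda\in[1,r]$ and $q\in(0,1]^R$, with $G(\Lambda)\le d_0$ and $q_j\le e^{-d_j}$, such that
\[
a(B)\ge g_\Lambda(|B|)\,q^B\quad\text{for all }B\subseteq R,\qquad\text{with equality for }B=R.
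\]
\end{lemma}

\begin{proof}
First take $q_j=e^{-d_j}$ and solve $G(\Lambda)=d_0$, allowing $\Lambda>r$. The cases $B=\emptyset$ and $B=R$ hold with equality. Given $Y_0$, the vector $Y_B$ lies in a set of measure $V_B(Y_0)$, so its relative entropy is at least $-\ln V_B(Y_0)$. Expand this relative entropy by the chain rule. Further conditioning can only increase each term in expectation, so $\E\ln V_B(Y_0)\ge\ln q^B$. Changing measure to the law of $Y_0$ and applying Jensen's inequality, we get for every $c>0$
\begin{equation}\label{eq:gibbs}
\int_0^\infty e^{-\lambda}V_B^{\,c}\,d\lambda\ge e^{-d_0}\exp\big(c\,\E\ln V_B(Y_0)\big)\ge g_\Lambda(r)\,(q^B)^c.
\end{equation}
Let $m=|B|$ and $n=\min(r,\lfloor\Lambda\rfloor)$. If $m\ge n$, then $g_\Lambda(m)=g_\Lambda(r)$, and we use~\eqref{eq:layer} and~\eqref{eq:gibbs} with $c=1$. If $1\le m<n$, apply Claim~\ref{clm:ifra}(ii) to $V_B^{1/m}$. As $g_\Lambda(r)=n!/\Lambda^n$,
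\[
a(B)\ge m!\Big(\frac1{n!}\int_0^\infty e^{-\lambda}V_B^{n/m}\,d\lambda\Big)^{m/n}\ge\frac{m!}{\Lambda^m}\,q^B=g_\Lambda(m)\,q^B.
\]
Finally, if $\Lambda>r$, replace $(\Lambda,q)$ by $(r,rq/\Lambda)$. This changes none of the products $g_\Lambda(|B|)q^B$.
\end{proof}

The same construction applies to $b$, and we mark its parameters with primes. Write $g=g_\Lambda$ and $g'=g_{\Lambda'}$. Reversing orderings exchanges the roles of $a$ and $b$, so we assume from now on that $\Lambda\le\Lambda'$. Put $\delta_j=\ln(q'_j/q_j)$ and $D=\delta(R)$. Since $g(r)q^R=w=g'(r)(q')^R$,
\begin{equation}\label{eq:D}
0\le D=G(\Lambda')-G(\Lambda)\le\Lambda'-\Lambda\le r-1.
\end{equation}
For $0\le k\le r-1$, define $\xi_k$ by $e^{\xi_k}=\binom{r-1}{k}g(r-1-k)g'(k)/g(r)$. Then
\begin{equation}\label{eq:xi}
\xi_0=0,\qquad\xi_{r-1}=-D,\qquad\xi_k-\xi_{k-1}=\ln\frac{\max(r-k,\Lambda)}{\max(k,\Lambda')}.
\end{equation}
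In particular, $\xi$ is concave. Lemma~\ref{lem:product} gives
\begin{align}
Q(F)&\ge U(F)\,e^{\xi_k+\delta(A)}/q_i=U(F)\,e^{\xi_k+\delta(A+i)}/q'_i&&\text{for }F=(A,i,B),\label{eq:Qe}\\
Q(F)&\ge U(F)\,e^{\max(\xi_{k-1},\xi_k)+\delta(A)}&&\text{for }F=(A,B),\ 1\le k\le r-1.\label{eq:Qv}
\end{align}
For~\eqref{eq:Qv}, note that $\binom rk g(r-k)g'(k)/g(r)$ equals both $e^{\xi_k}r/\max(r-k,\Lambda)$ and $e^{\xi_{k-1}}r/\max(k,\Lambda')$.

\subsection{Biased orderings}

These bounds suggest placing coordinates with large $\delta_j$ early. The following lemma does so.

\begin{lemma}\label{lem:tilt}
Let $R$ be any finite set and let $\alpha\in\mathbb R^R$ satisfy $\alpha(R)=0$. There is a random ordering with
\begin{align*}
\Pr[F]&\le U(F)\,e^{\alpha(A)}&&\text{for }F=(A,B),\\
\Pr[F]&\le U(F)\,(1+|\alpha_i|)\min\big(e^{\alpha(A)},e^{\alpha(A+i)}\big)&&\text{for }F=(A,i,B).
\end{align*}
The second bound is at most $U(F)\max\big(e^{\alpha(A)},e^{\alpha(A+i)}\big)$.
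\end{lemma}

\begin{proof}
We may assume $\alpha\ne0$. For each pair with $\alpha_l>0>\alpha_j$, put $u_{lj}=2\alpha_l|\alpha_j|/\|\alpha\|_1$. Then $\sum_ju_{lj}=\alpha_l$ and $\sum_lu_{lj}=|\alpha_j|$. Start from the uniform ordering and run a continuous-time Markov chain for one unit of time: at rate $u_{lj}$, transpose $l$ and $j$ if $j$ currently precedes $l$.

Let $P_\theta(F)$ be the probability of passing through $F$ at time $\theta$. Write $l<_Fj$ if $l$ lies in an earlier part of $F$ than $j$, and let $F^{lj}$ be $F$ with $l$ and $j$ exchanged. Then
\begin{equation}\label{eq:ode}
\frac{d}{d\theta}P_\theta(F)=\sum_{l<_Fj}u_{lj}P_\theta(F^{lj})-\sum_{j<_Fl}u_{lj}P_\theta(F).
\end{equation}
Let $Z_\theta(F)$ be the claimed bound with $\theta\alpha$ in place of $\alpha$, so that $Z_0=P_0$. The linear system~\eqref{eq:ode} has nonnegative off-diagonal coefficients. To conclude that $P_1\le Z_1$, it therefore suffices to show that its right side, evaluated at $Z_\theta$, is at most $\frac d{d\theta}Z_\theta(F)$.

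Let $F$ be a vertex face, or an edge face with $\alpha_i\ge0$. Consider the pairs with exactly one member in $A$. Their rates, with the signs in~\eqref{eq:ode}, sum to $\alpha(A)$. Those with a plus sign have $l\in A$ and $j\in B$, so $Z_\theta(F^{lj})\le Z_\theta(F)$. These pairs thus contribute at most $\alpha(A)Z_\theta(F)$, which settles vertex faces.

For the edge face, the remaining pairs are $(i,j)$ with $j\in B$. For these, $Z_\theta(F^{ij})\le U(F)e^{\theta\alpha(A)}$, because $(1+x)e^{-x}\le1$. The total is at most $\alpha(A)Z_\theta(F)+\alpha_iU(F)e^{\theta\alpha(A)}$, which is $\frac d{d\theta}Z_\theta(F)$. The case $\alpha_i<0$ follows by reversing the ordering and negating $\alpha$.
\end{proof}

The vector $\delta$ sums to $D$ and not to $0$. We subtract the excess evenly from the coordinates outside a chosen set $I$.

\begin{lemma}\label{lem:charge}
Let $I\subset R$ have size $n\in[1,r-1]$, suppose that $\xi_{n-1}\ge0$, and put $\theta=D/(r-n)$. There is a random ordering with $\Pr[F]\le Q(F)$ for all vertex faces and for all edge faces $(A,i,B)$ with $i\in I$. For edge faces with $i\notin I$, it satisfies
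\[
\Pr[F]\le q'_i\,(1+\theta-\ln q'_i)\,Q(F)\le(1+\theta)\,Q(F).
\]
\end{lemma}

\begin{proof}
Let $\theta_j=0$ for $j\in I$ and $\theta_j=\theta$ otherwise. Apply Lemma~\ref{lem:tilt} with $\alpha_j=\delta_j-\theta_j$. Concavity and~\eqref{eq:xi} give $\xi_{k-1}\ge-\theta\max(0,k-n)$ for $1\le k\le r$. Hence every nonempty $A$ satisfies $\alpha(A)\le\delta(A)+\xi_{|A|-1}$. By~\eqref{eq:Qv}, this handles vertex faces. Applying it to $A+i$ and using~\eqref{eq:Qe}, we get for edge faces
\[
\Pr[F]/Q(F)\le q'_i\,(1+|\alpha_i|)\min(1,e^{-\alpha_i}).
\]
If $\alpha_i\ge0$, this is at most $q'_i$. Otherwise $|\alpha_i|=\theta_i-\delta_i\le\theta_i-\ln q'_i$. In both cases the ratio is at most $q'_i(1+\theta_i-\ln q'_i)$. This expression increases with $q'_i\in(0,1]$, so it is at most $1+\theta_i$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:half}]
Take any singleton $I$ in Lemma~\ref{lem:charge}. Then $\xi_0=0$, and $\theta\le1$ by~\eqref{eq:D}.
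\end{proof}

\section{Proof of the exact bound, Theorem~\ref{thm:main}}\label{sec:main}

We keep the notation of \S\ref{sec:half}. Theorem~\ref{thm:main} follows from the next lemma in the same way that Theorem~\ref{thm:half} followed from Lemma~\ref{lem:half}.

\begin{lemma}\label{lem:main}
If $r\ge r_0$, there is a random ordering of $R$ with $\Pr[F]\le Q(F)$ for every face $F$.
\end{lemma}

Throughout this section $r$ is large. Asymptotic notation refers to $r\to\infty$ and is uniform in all other data. Put
\[
q_*=0.9\,e^{0.1}<1,\qquad c_0=\tfrac12\big(1/q_*-1+\ln q_*\big)\in(0,1/10).
\]
There are two cases. If $\Lambda\ge(1-c_0)r$, the excess $D$ is small, and Lemma~\ref{lem:charge} loses something only in directions with $q'_i$ near $1$. We show that all such directions fit into $I$. If $\Lambda<(1-c_0)r$, the quotas leave room to spare except near the two ends of the subcube, and we choose the ends of the ordering separately. Both cases need relations between $\Lambda'$ and $q'$, which we derive first.

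\subsection{Entropy estimates}

Put $z_j=\E Y_j$ and $y_j=a(R\setminus\{j\})/w$, and define $z'_j,y'_j$ in the same way for $b$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
G(\Lambda)=\Lambda-\tfrac12\ln(2\pi\Lambda)+O(1/\Lambda)\qquad(1\le\Lambda\le r).
\end{equation}

\begin{lemma}\label{lem:entropy}
The following statements hold, as do their primed versions.
\begin{enumerate}
\item[(a)] $z_j\le1$ and $1/y_j\le q_j\le z_je^{1-z_j}$.
\item[(b)] $1-z_j+\ln y_j\le\beta-(y_j-1)\ln(1-e^{-\beta})$ for every $\beta>0$.
\item[(c)] $G(\Lambda)\le r-z(R)$.
\item[(d)] If $\Lambda\ge r/2$, then $r-\Lambda\ge0.99\,z(R)-\frac12-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h$ for differential entropy.

(a) The density of $Y_j$ is $e^{-x}$ times a nonincreasing function, so $z_j\le1$. Lemma~\ref{lem:product} and $g(r-1)=g(r)$ give $y_j\ge1/q_j$. A positive variable with mean $z_j$ has entropy at most $1+\ln z_j$, so $-\ln q_j\ge d_j\ge z_j-h(Y_j)\ge z_j-1-\ln z_j$.

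(b) Write $y=y_j$. By~\eqref{eq:layer} for $R\setminus\{j\}$, the density of $Y_j$ is at most $ye^{-x}$. If $y=1$, then $z_j=1$ and we are done. Otherwise, integrate $\Pr[Y_j>x]\ge1-y(1-e^{-x})$ over $0\le x\le\ln\frac y{y-1}$ to get $1-z_j\le(y-1)\ln\frac y{y-1}$. It remains to note that the concave function $y\ln y-(y-1)\ln(y-1)+(y-1)\ln(1-e^{-\beta})$ has maximum $\beta$, attained at $y=1/(1-e^{-\beta})$.

(c) Since $\tau\cK\subseteq\cK$ for $\tau\le1$, a change of variables gives
\[
1\ge\tau^{r+1}\,\E\exp\Big((1-\tau)\Big(Y_0+\sum_{j\in R}Y_j\Big)\Big).
\]
Apply Jensen's inequality and let $\tau\to1$. This yields $Z:=r+1-\E Y_0\ge z(R)$. Moreover,
\begin{equation}\label{eq:d0}
G(\Lambda)\le d_0=r+1-Z-h(Y_0).
\end{equation}
The density of $Y_0$ is $f(\lambda)=e^{-\lambda}V_R(\lambda)/w$. As $V_R$ is nondecreasing, $f(\lambda)\le\Pr[Y_0\ge\lambda]$. The right side is uniform on $[0,1]$ when $\lambda$ has density $f$. So $h(Y_0)\ge1$, and (c) follows.

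(d) By~\eqref{eq:stirling} and~\eqref{eq:d0}, it suffices to prove that $h(Y_0)\ge\frac12\ln(2\pi er)-0.01Z-o(1)$. This is clear if $Z\ge100\ln r$, so assume otherwise. We compare $f$ with $\gamma(\lambda)=\lambda^re^{-\lambda}/r!$. This density has mean $r+1$, and Stirling's formula gives
\[
\gamma\le r^{-1/2},\qquad\int\gamma\ln(1/\gamma)=\tfrac12\ln(2\pi er)+o(1),\qquad\int\gamma\ln^2\gamma=O(\ln^2r).
\]
The ratio $f/\gamma$ is nonincreasing, so there is a $\lambda_0$ with $f\ge\gamma$ to its left and $f\le\gamma$ to its right. Let $\Delta=\int_{\lambda_0}^\infty(\gamma-f)$. Since $\gamma-f\le r^{-1/2}$,
\[
Z=\int_0^\infty(\lambda-\lambda_0)(\gamma-f)\ge\int_{\lambda_0}^\infty(\lambda-\lambda_0)(\gamma-f)\ge\tfrac12\Delta^2\sqrt r.
\]
Hence $\Delta=O(r^{-1/5})$. Let $f_0=\min(f,\gamma)$ where $f\le1/e$, and $f_0=0$ elsewhere. The set $\{f>1/e\}$ has length at most $e$, so $\int(\gamma-f_0)=O(r^{-1/5})$. As $f\le1$ and $x\ln(1/x)$ increases on $[0,1/e]$, we have $f\ln(1/f)\ge f_0\ln(1/\gamma)$ everywhere. By Cauchy--Schwarz, $\int(\gamma-f_0)\ln(1/\gamma)=O(r^{-1/10}\ln r)$. Thus $h(Y_0)\ge\int\gamma\ln(1/\gamma)-o(1)$, as required.
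\end{proof}

\subsection{The first case: little excess}

\begin{proof}[\bf Proof of Lemma~\ref{lem:main} when $\Lambda\ge(1-c_0)r$]
Let $I=\{j:z'_j\ge0.9\}$, or any singleton if this set is empty, and let $n=|I|$. We check that $\xi_{n-1}\ge0$, which is trivial for $n=1$. For $n\ge2$, Lemma~\ref{lem:entropy}(d) gives
\[
c_0r\ge r-\Lambda'\ge0.891\,n-\tfrac12-o(1)\ge0.6\,n.
\]
So $n\le r/2\le\Lambda'$, and for $1\le k<n$ we have
\[
(r-k)(r-n+k)\ge r(r-n)\ge(r-0.6n)^2\ge(\Lambda')^2.
\]
Pairing $k$ with $n-k$ in~\eqref{eq:xi}, we obtain $\xi_{n-1}\ge\sum_{k=1}^{n-1}\ln\frac{r-k}{\Lambda'}\ge0$.

Now apply Lemma~\ref{lem:charge}. By~\eqref{eq:D}, $\theta\le c_0r/(r/2)=2c_0$. For $i\notin I$, Lemma~\ref{lem:entropy}(a) gives $q'_i\le q_*$. Since $1/x-1+\ln x$ decreases on $(0,1]$, it follows that $\theta\le1/q'_i-1+\ln q'_i$. This says that $q'_i(1+\theta-\ln q'_i)\le1$, so every quota is respected.
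\end{proof}

\subsection{The second case: room in the middle}

For the rest of the section, assume $\Lambda<(1-c_0)r$. Put
\[
\hd_j=\delta_j-D/r,\qquad\kappa=e^{D/r},\qquad M=\lfloor\ln\ln r\rfloor,\qquad\rho=\max(\Lambda,M)/r.
\]
By~\eqref{eq:D}, $1\le\kappa\le e^{1-\Lambda/r}$. Let $W(F)$ be the bound that Lemma~\ref{lem:tilt} gives for $\hd$, namely $U(F)e^{\hd(A)}$ for a vertex face and $U(F)\max(e^{\hd(A)},e^{\hd(A+i)})$ for an edge face.

\begin{claim}\label{clm:room}
For an absolute constant $c_1>0$, every face satisfies $Q(F)\ge W(F)\exp\big((c_1m-1)k/r\big)$.
\end{claim}

\begin{proof}
Let $N=r-1$ and $\sigma_k=\xi_k+kD/N$. This sequence is concave and vanishes at $0$ and $N$. By~\eqref{eq:xi}, $2\sigma_n-\sigma_{n-1}-\sigma_{n+1}\ge1/r$ for $1\le n\le c_0r-1$. Therefore
\[
\sigma_k=\sum_{n=1}^{N-1}\frac{\min(k,n)\,(N-\max(k,n))}N\,(2\sigma_n-\sigma_{n-1}-\sigma_{n+1})
\ge\frac{k(N-k)}N\sum_{n\le c_0r-1}\frac n{Nr}\ge\frac{2c_1k(N-k)}r
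\]
with $c_1=c_0^2/6$. For an edge face,~\eqref{eq:Qe} and $q_i,q'_i\le1$ give $\ln(Q/W)\ge\xi_k+kD/r\ge\sigma_k-k/r$. For a vertex face,~\eqref{eq:Qv} gives
\[
\ln(Q/W)\ge\tfrac kr\,\xi_{k-1}+\tfrac mr\,\xi_k+\tfrac kr\,D=\tfrac kr\,\sigma_{k-1}+\tfrac mr\,\sigma_k\ge2c_1km\,(r-2)/r^2.
\]
Both bounds are at least $(c_1m-1)k/r$.
\end{proof}

Next we choose the distribution $\omega/r$ of the last coordinate.

\begin{claim}\label{clm:last}
There are an absolute constant $\eps>0$, a number $K\ge1$, and weights $\omega_j\ge0$ with $\omega(R)=r$, such that
\begin{equation}\label{eq:omega}
\omega_j\le y'_j,\qquad\omega_j\le K/q'_j,\qquad\omega_j\le\frac{1-\eps}{K\rho}\,e^{-\delta_j}.
\end{equation}
Moreover, $\omega_j\le\max(1,3-\delta_j)$, and $\omega_j>0$ implies $\delta_j\le3+\ln r$.
\end{claim}

\begin{proof}
It suffices to find real numbers obeying these bounds whose sum is at least $r$, since we can then take positive parts and scale down. Let $v_j=1-z'_j-\delta_j$. Lemma~\ref{lem:entropy}(c) and~\eqref{eq:D} give $v(R)\ge G(\Lambda)$. Also $v_j\le1-z'_j-\ln q'_j$. We first show that
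\begin{equation}\label{eq:tangent}
1+\mu v_j\le1/q'_j+\tfrac23\mu^2\qquad(0<\mu\le1).
\end{equation}
Put $u=-\ln z'_j\ge0$ and $x=u-1+e^{-u}$, so that $q'_j\le e^{-x}$ by Lemma~\ref{lem:entropy}(a). From $e^{-u}\ge\frac{2-u}{2+u}$ we get $x\ge u^2/(2+u)$, and hence
\[
e^x-1\ge x+\frac{x^2}2\ge u^2\,\frac{u^2+2u+4}{2(2+u)^2}\ge\frac38u^2,
\]
where the last step amounts to $(u-2)^2\ge0$. Since $1/q+\mu\ln q$ decreases on $(0,1]$,
\[
1/q'_j-\mu v_j\ge1/q'_j+\mu\ln q'_j-\mu(1-z'_j)\ge e^x-\mu u\ge1+\tfrac38u^2-\mu u\ge1-\tfrac23\mu^2.
\]
This proves~\eqref{eq:tangent}.

Let $\beta=G(\Lambda)/r$ if $\Lambda\ge M$, and $\beta=1/r$ otherwise. Then $1/r\le\beta\le1-c_0$. We take $\bo_j=1+\mu(v_j-\beta)$, with $\mu$ and $K$ chosen as follows.
\begin{itemize}
\item If $\beta\ge\ln\frac43$, let $\mu=\min(1,\frac32\beta)$ and $K=1$. Then~\eqref{eq:tangent} gives $\bo_j\le1/q'_j\le y'_j$.
\item If $\beta<\ln\frac43$, let $1/\mu=-\ln(1-e^{-\beta})>\ln4$ and $K=\frac{11}8$. Then~\eqref{eq:tangent} gives $\bo_j\le1/q'_j+\frac38\le K/q'_j$. Parts (a) and (b) of Lemma~\ref{lem:entropy} give $v_j\le\beta+(y'_j-1)/\mu$, that is, $\bo_j\le y'_j$.
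\end{itemize}
So the first two bounds in~\eqref{eq:omega} hold. For the third, $v_j\le1-\delta_j$ and $1+x\le e^x$ give
\[
\bo_j\le\mu\,e^{1/\mu-\beta-\delta_j}=\frac{\Theta}{K\beta}\,e^{-\delta_j},\qquad\text{where }\Theta=K\beta\mu\,e^{1/\mu-\beta}.
\]
For $\beta<\ln\frac43$, we have $\Theta=K\mu\beta/(e^\beta-1)\le11/(8\ln4)<1$. For $\ln\frac43\le\beta\le\frac23$, the function
\[
\beta\ln\Theta=\beta\ln\tfrac32+2\beta\ln\beta+\tfrac23-\beta^2
\]
is convex and is below $-0.01$ at both endpoints. For $\frac23\le\beta\le1-c_0$, we have $\Theta=\beta e^{1-\beta}\le(1-c_0)e^{c_0}<1$. Thus $\Theta\le1-2\eps$ for an absolute $\eps>0$.

If $\Lambda\ge M$, then $\bo(R)\ge r$, and $\beta=(1-o(1))\rho$ by~\eqref{eq:stirling}. So $\bo$ satisfies~\eqref{eq:omega}.

If $\Lambda<M$, we only know that $\bo(R)\ge r-\mu$. Raise each $\bo_j<1$ to $\min(1,\bo_j+\mu)$. Now either every entry is at least $1$ or some entry has grown by $\mu$, so the sum is at least $r$. The first two bounds in~\eqref{eq:omega} survive because their right sides are at least $1$. Here $\mu\le1/\ln r$ and $\rho=M/r$, so each entry is at most
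\[
\mu\,e^{1+1/\mu-\beta-\delta_j}\le e\mu r\,e^{-\delta_j}=o(1)\,e^{-\delta_j}/\rho.
\]
This gives the third bound.

In every case the $j$th entry is at most $1+\mu(2-\delta_j)$, where $1\le1/\mu\le1+\ln r$. The last two assertions follow.
\end{proof}

\noindent\textbf{The ordering.}
As $\hd(R)=0$, there are weights $0\le\nu_j\le\max(0,1+\hd_j)$ with $\nu(R)=r$. If $\nu_j$ and $\omega_j$ are both positive, then $\omega_j\le4$ and $\nu_j\le4+\ln r$. So $\nu_j+\omega_j\le r$ for all $j$. This is Hall's condition for a random pair $j_0\ne j_1$ with marginals $\nu/r$ and $\omega/r$. We build the ordering in three steps.
\begin{enumerate}
\item Draw such a pair $(j_0,j_1)$. Place $j_0$ first and $j_1$ last.
\item Call $j$ \emph{heavy} if $\omega_j\ge\sqrt r$. Having drawn $J=(j_1,\dots,j_n)$, stop if $n=M$ or $j_n$ is heavy. Otherwise draw an unused coordinate $j_{n+1}$ with probability proportional to $\omega$, place it just before $j_n$, and repeat.
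\item Order the remaining $r'=r-1-n$ coordinates by Lemma~\ref{lem:tilt}, using the vector $\alpha_j=\hd_j+(\hd_{j_0}+\hd(J))/r'$, which sums to zero on them.
\end{enumerate}
Whenever step 2 makes a draw, the used coordinates have total weight at most $4+M\sqrt r$. Hence
\begin{equation}\label{eq:prefix}
\Pr[J\text{ begins with }(i_1,\dots,i_n)]\le(1+o(1))\prod_{l=1}^n\frac{\omega_{i_l}}r.
\end{equation}
We also always have $\hd_{j_0}>-1$ and $\hd(J)\le M(3+\ln r)$.

Let $F$ be a face with $k\ge1$, and condition on a pair $(j_0,J)$ with $n\le m$. The ordering can pass through $F$ only if $j_0\in A$ and $J\subseteq B$. In that case Lemma~\ref{lem:tilt} gives
\begin{equation}\label{eq:cond}
\Pr[F\mid j_0,J]\le W(F)\cdot\frac rk\cdot\frac{r^n}{(m)_n}\cdot\exp\big(-(1-\tau)\hd_{j_0}+\tau\hd(J)\big),
\end{equation}
where $(m)_n=m!/(m-n)!$ and $\tau\in[0,1]$ is either $(k-1)/r'$ or $k/r'$. Indeed, the face induced on the remaining coordinates has uniform probability $(k-1)!\,(m-n)!/r'!$. Also, for $A'=A$ or $A'=A+i$, we have $\alpha(A'\setminus\{j_0\})=\hd(A')-(1-\tau)\hd_{j_0}+\tau\hd(J)$ with $\tau=(|A'|-1)/r'$. Note that $\tau\le2k/r$ and $1-\tau\le2m/r$.

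\begin{proof}[\bf Proof of Lemma~\ref{lem:main} when $\Lambda<(1-c_0)r$]
We check the quotas in three ranges.

\medskip\noindent\emph{The first and last edges.}
An edge face with $k=0$ has probability $\nu_i/r\le e^{\delta_i}/r\le1/(rq_i)$, which is within its quota by~\eqref{eq:Qe}. An edge face with $m=0$ has probability $\omega_i/r\le y'_i/r=Q(F)$. From now on $k,m\ge1$.

\medskip\noindent\emph{Faces with $m>\ln^2r$.}
Here $n\le m$ always holds. If $k>r/4$, then~\eqref{eq:cond} gives $\Pr[F]\le W(F)e^{O(M\ln r)}$, while Claim~\ref{clm:room} gives $Q(F)\ge W(F)e^{\Omega(\ln^2r)}$.

Suppose $k\le r/4$. Then $r^n/(m)_n\le e^{O(M^2k/r)}$ and $\tau\hd(J)\le O(Mk\ln r/r)$. For every $j$ with $\nu_j>0$,
\[
\nu_j\,e^{-(1-\tau)\hd_j}\le(1+\hd_j)\,e^{-(1-\tau)\hd_j}\le\frac1{1-\tau}\le e^{4k/r}.
\]
Each of the $k$ elements $j\in A$ equals $j_0$ with probability $\nu_j/r$. Averaging~\eqref{eq:cond} therefore gives $\Pr[F]\le W(F)e^{k\cdot o(1)}$. On the other hand, Claim~\ref{clm:room} gives $Q(F)\ge W(F)e^{c_1k/2}$.

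\medskip\noindent\emph{Faces with $1\le m\le\ln^2r$.}
Since $g'(k)\ge g'(r)$, Lemma~\ref{lem:product} gives $Q(F)\ge Q_0$, where
\[
Q_0=g(m)e^{-\delta(B)}\ \text{ for a vertex face},\qquad Q_0=\frac{g(m)e^{-\delta(B)}}{rq'_i}\ \text{ for an edge face}.
\]
We split $\Pr[F]$ according to the length $n$ of $J$.

If $n>m$, then $m<M$, and so $g(m)\ge m!/(\rho r)^m$. The sequence $J$ must begin with the elements of $B$ in some order, followed by $i$ if $F$ is an edge face. By~\eqref{eq:prefix} and~\eqref{eq:omega}, this has probability at most
\[
(1+o(1))\,(1-\eps)^mK^{1-m}Q_0\le(1-\eps+o(1))\,Q_0.
\]

It remains to show that the lengths $n\le m$ contribute $o(Q_0)$. We have $e^{-\hd(B)}=\kappa^me^{-\delta(B)}$ and $\max(1,e^{-\hd_i})\le e/q'_i$. Also $U(F)$ is $O(m!/r^m)$ for a vertex face and $O(m!/r^{m+1})$ for an edge face. Since $\hd(R)=0$, it follows that for $n\le\min(m,M)$,
\[
W(F)\le O(Q_0)\prod_{l=1}^m\frac{\kappa\max(l,\Lambda)}r\le O(Q_0)\,(\kappa\rho)^n.
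\]
The second inequality holds because every factor is at most $1$: we have $\kappa\Lambda/r\le(\Lambda/r)e^{1-\Lambda/r}\le1$ and $\kappa m/r\le1$. There are $(m)_n$ sequences of length $n$ in $B$. So by~\eqref{eq:prefix} and~\eqref{eq:cond}, length $n$ contributes at most
\begin{equation}\label{eq:length}
O(Q_0)\,\max_J\prod_{j\in J}\kappa\rho\,\omega_j\,e^{\tau\hd_j},
\end{equation}
where the maximum is over the possible outcomes $J$ of length $n$ and the possible values of $\tau$. Now $1-\tau\le2\ln^2r/r$, and~\eqref{eq:omega} gives
\[
\kappa\rho\,\omega_j\,e^{\tau\hd_j}=(\kappa\rho\,\omega_j)^{1-\tau}\big(\rho\,\omega_je^{\delta_j}\big)^\tau\le(er)^{1-\tau}(1-\eps)^\tau\le1-\eps/2.
\]
Thus for $n=M$ the bound~\eqref{eq:length} is $O((1-\eps/2)^MQ_0)=o(Q_0)$. If $n<M$, then $J$ contains a heavy $j$. For this coordinate $\hd_j\le3-\sqrt r$, so its factor is at most $er\,e^{(3-\sqrt r)/2}=o(1/M)$. Summing over $n$, we conclude that $\Pr[F]\le(1-\eps+o(1))Q_0\le Q(F)$.
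\end{proof}

\section{A consequence for monotonicity testing}\label{sec:mono}

Conjecture~\ref{conj:glr} grew out of the directed isoperimetric inequalities used to analyze monotonicity testers. For $f:\{0,1\}^d\to\{0,1\}$, an edge $(u,v)$ is \emph{violated} if $f(u)=1$ and $f(v)=0$. Assign each violated edge to one of its endpoints in any way, and let $\deg(x)$ be the number of edges assigned to $x$. The robust directed Talagrand inequality of Khot, Minzer and Safra~\cite{KMS18} bounds $\sum_x\sqrt{\deg(x)}$ from below in terms of the distance of $f$ to monotonicity. When the violating pairs lie between two layers, Theorem~\ref{thm:main} gives an exact bound that grows with the distance between the layers.

\begin{corollary}\label{cor:iso}
Let $S,T$ be a matched pair at distance $r\ge r_0$, and suppose that $f=1$ on $S$ and $f=0$ on $T$. Then for every assignment of the violated edges,
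\[
\sum_x\min(\deg(x),r)\ge r|S|\qquad\text{and}\qquad\sum_x\sqrt{\deg(x)}\ge\sqrt r\,|S|.
\]
\end{corollary}

\begin{proof}
Each of the $r|S|$ paths from Theorem~\ref{thm:main} contains a violated edge. Pick one, and charge the path to the endpoint to which that edge is assigned. The paths are edge disjoint and at most $r$ of them visit any vertex, so $x$ is charged at most $\min(\deg(x),r)$ times. The second inequality follows from $\min(\deg(x),r)\le\sqrt{r\deg(x)}$.
\end{proof}

Both inequalities are tight: take $d=r$, let $f$ equal $1$ only at the bottom vertex, and assign all violated edges to that vertex. For $2\le r<r_0$, Theorem~\ref{thm:half} gives the corollary with $\lfloor r/2\rfloor$ in place of $r$.

\begin{thebibliography}{CGFS86}

\bibitem[BGJJ24]{BGJJ24}
Paul Bastide, Carla Groenland, Hugo Jacob, and Tom Johnston.
\newblock Exact antichain saturation numbers via a generalisation of a result of Lehman-Ron.
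\newblock {\em Combinatorial Theory}, 4(1), 2024.

\bibitem[BP75]{BP75}
Richard E. Barlow and Frank Proschan.
\newblock {\em Statistical Theory of Reliability and Life Testing}.
\newblock Holt, Rinehart and Winston, 1975.

\bibitem[BS76]{BS76}
Henry W. Block and Thomas H. Savits.
\newblock The IFRA closure problem.
\newblock {\em Annals of Probability}, 4(6):1030--1032, 1976.

\bibitem[BT95]{BT95}
B\'ela Bollob\'as and Andrew Thomason.
\newblock Projections of bodies and hereditary properties of hypergraphs.
\newblock {\em Bulletin of the London Mathematical Society}, 27:417--424, 1995.

\bibitem[CGFS86]{CGFS86}
Fan Chung, Ronald Graham, Peter Frankl, and James Shearer.
\newblock Some intersection theorems for ordered sets and graphs.
\newblock {\em Journal of Combinatorial Theory, Series A}, 43:23--37, 1986.

\bibitem[CS06]{ChS06}
Eugene Choo and Aloysius Siow.
\newblock Who marries whom and why.
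\newblock {\em Journal of Political Economy}, 114(1):175--201, 2006.

\bibitem[CS25]{CS25}
Deeparnab Chakrabarty and C.~Seshadhri.
\newblock Directed hypercube routing, a generalized Lehman-Ron theorem, and monotonicity testing.
\newblock In {\em Innovations in Theoretical Computer Science (ITCS)}, LIPIcs 325, article 34, 2025. arXiv:2409.02206.

\bibitem[GS22]{GS22}
Alfred Galichon and Bernard Salani\'e.
\newblock Cupid's invisible hand: social surplus and identification in matching models.
\newblock {\em Review of Economic Studies}, 89(5):2600--2629, 2022.

\bibitem[KMS18]{KMS18}
Subhash Khot, Dor Minzer, and Muli Safra.
\newblock On monotonicity testing and Boolean isoperimetric-type theorems.
\newblock {\em SIAM Journal on Computing}, 47(6):2238--2276, 2018.

\bibitem[LR01]{LR01}
Eric Lehman and Dana Ron.
\newblock On disjoint chains of subsets.
\newblock {\em Journal of Combinatorial Theory, Series A}, 94(2):399--404, 2001.

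\bibitem[McC97]{McC97}
Robert J. McCann.
\newblock A convexity principle for interacting gases.
\newblock {\em Advances in Mathematics}, 128:153--179, 1997.

\bibitem[Pet11]{Pet11}
Giorgis Petridis.
\newblock Pl\"unnecke's inequality.
\newblock arXiv:1101.2532, 2011.

\bibitem[Pl\"u70]{Plu70}
Helmut Pl\"unnecke.
\newblock Eine zahlentheoretische Anwendung der Graphentheorie.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 243:171--183, 1970.

\end{thebibliography}

\end{document}
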